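\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Uniqueness and classification of connection matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morse decomposition can have more than one connection matrix. Mrozek and Wanner introduced an algebraic notion of uniqueness and proved that it holds for gradient Forman vector fields. In this paper we classify the Conley complexes of every Morse decomposition of every combinatorial multivector field. This yields a necessary and sufficient condition for uniqueness, which over a field can be tested in polynomial time. We also characterize uniqueness in the classical sense of Franzosa, both for multivector fields and for flows. The classification itself does not extend to that setting: over every field, we construct two connection matrices in Franzosa's sense which belong to the same Morse decomposition but are not conjugate. This is a counterexample to a theorem of Spendlove and Vandervorst, and answers negatively a question going back to Robbin and Salamon.
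\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary operator of a Morse complex is obtained by counting flow lines, and is therefore determined by the flow. In Conley theory~\cite{Co}, critical points give way to Morse sets, and the boundary operator gives way to the connection matrix of Franzosa~\cite{Fr}. This matrix is only required to reproduce the homology braid of the Morse decomposition, that is, the Conley indices of all Morse intervals and the exact sequences between them. Several matrices may do so.

Robbin and Salamon~\cite{RS} replaced the braid by a filtered chain complex. Here a connection matrix is the boundary operator of a reduced model of the complex, called a Conley complex. Harker, Mischaikow, and Spendlove~\cite{HMS} showed that any two Conley complexes are filtered isomorphic. Mrozek and Wanner~\cite{MW} carried the theory over to combinatorial multivector fields~\cite{LKMW}. They also introduced a finer equivalence of Conley complexes, which detects the non-uniqueness seen in dynamics.

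The uniqueness theorems known to us give sufficient conditions, and concern gradient systems. Reineck~\cite{R1} treated Morse--Smale flows without periodic orbits, and an algebraic version of his result is \cite[Theorem~C]{SV}. The main theorem of~\cite{MW} states that all Conley complexes of a gradient vector field in the sense of Forman~\cite{Fo} are equivalent. For general multivector fields, efficient algorithms produce one connection matrix~\cite{DHL,DLMS,HMS,TYP}. In \cite[Section~9]{MW} it is asked how to decide equivalence, how to detect non-uniqueness, whether it signals saddle-saddle connections, and whether all connection matrices can be found by breaking up recurrent sets or by some other algorithm.

We answer these four questions. Our starting point is the conjugation by algebraic transition matrices of Franzosa and Mischaikow~\cite{FM}. We determine exactly when two such conjugations lead to equivalent Conley complexes, and obtain a list of all of them without repetitions. This leads to necessary and sufficient conditions for uniqueness, both in the sense of~\cite{MW} and in the sense of~\cite{Fr}. No assumption is made on the recurrent dynamics.

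One would then expect the list to contain all of Franzosa's connection matrices. The question whether the braid determines a connection matrix up to conjugacy goes back to conjectures in~\cite{RS}. The answer is positive for series-parallel orders~\cite{FM}, and Spendlove and Vandervorst \cite[Theorems~A and~B]{SV} state it for all finite posets. We show that it is negative, over every field. No result of~\cite{SV} is used in this paper.

Section~\ref{sec:main} presents the results together with a running example, and Section~\ref{sec:prelim} contains the definitions. The classification is proved in Section~\ref{sec:class} and the uniqueness criteria in Section~\ref{sec:unique}. Section~\ref{sec:dyn} applies them to multivector fields. The counterexample is constructed in Section~\ref{sec:counter}, and Section~\ref{sec:open} lists what remains open.

\section{Main results}\label{sec:main}

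Coefficients are taken in a principal ideal domain $R$. Let $P$ be a finite poset and $C$ a $P$-filtered chain complex, for instance the one given by a Morse decomposition of a multivector field. For a convex set $I\subset P$ we write $H(I)$ for the homology of the corresponding subquotient of $C$. We call the modules $H(p)$, $p\in P$, the \emph{Conley indices} and assume that they are free. This is automatic over a field, and in general it is equivalent to the existence of a Conley complex.

\subsection{The set of all connection matrices}

Every connection matrix acts on the module $G:=\bigoplus_{p\in P}H(p)$. Let $F_k$ be the module of filtered endomorphisms of $G$ of degree $k$, and let $N_k\subset F_k$ consist of those with zero diagonal blocks. Fix one Conley complex, with connection matrix $\Delta$, and define
\[
F_1\xrightarrow{\;D_1\;}N_0\xrightarrow{\;D_0\;}N_{-1},\qquad
D_1\Gamma:=\Delta\Gamma+\Gamma\Delta,\qquad D_0E:=\Delta E-E\Delta .
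\]
Note that $D_0D_1=0$.

\begin{thm}[Classification]\label{thm:class}
The following hold.
\begin{itemize}
\item[(i)] The equivalence classes of Conley complexes of $C$ are in bijection with $N_0/\im D_1$.
\item[(ii)] Their connection matrices are the matrices $T^{-1}\Delta T$ with $T\in 1+N_0$. These are in bijection with $\im D_0$.
\item[(iii)] Let $R$ be a field, and set $\nu:=\dim N_0-\rank D_1$ and $\mu:=\rank D_0$. There are subspaces $W,W'\subset N_0$ of dimensions $\nu$ and $\mu$ such that conjugation by the elements of $1+W$ produces every equivalence class exactly once, and conjugation by the elements of $1+W'$ produces every connection matrix exactly once.
\end{itemize}
Over a field, $W$ and $W'$ can be computed from $\Delta$ in $O((\dim G)^6)$ field operations. The same bound holds for deciding, from the transfer map, whether two given Conley complexes are equivalent.
\end{thm}

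Over a finite field $\FF$ there are thus exactly $|\FF|^\nu$ classes and $|\FF|^\mu$ matrices.

\begin{ex}[A wheel]\label{ex:wheel}
Consider the cone over a polygon with $m\ge3$ sides, with coefficients in a field. It has a center $o$, rim vertices $w_i$, rim edges $r_i$, spokes $s_i$, and triangles $f_i$, where $i\in\ZZ_m$ and
\[
dr_i=w_{i+1}-w_i,\qquad ds_i=w_i-o,\qquad df_i=s_i+r_i-s_{i+1}.
\]
Pair $w_i$ with $r_i$ and leave all other cells critical. The rim becomes a periodic orbit, whose Conley index is generated by $w=[w_1]$ and $z=[\sum r_i]$. We will see that the connection matrices are given by
\begin{equation}\label{eq:wheel}
\Delta s_i=w-o,\qquad \Delta f_i=s_i-s_{i+1}+t_iz,\qquad\text{where}\quad \textstyle\sum_i t_i=1 .
\end{equation}
Breaking up the orbit into a gradient field yields only the $m$ matrices with a single non-zero $t_i$. Already for $m=3$ over $\ZZ_2$, it misses $t=(1,1,1)$.
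\end{ex}

\subsection{Uniqueness}

A \emph{resonance} is a triple $(p,q,n)$ with $p<q$, $H_n(p)\ne0$, and $H_n(q)\neq0$. Thus $N_0$ is the direct sum of the modules $\operatorname{Hom}(H_n(q),H_n(p))$ over all resonances. Write $p^{\le}:=\{r\mid r\le p\}$ and $q^{\ge}:=\{r\mid r\ge q\}$. We call a resonance \emph{inert} if
\[
H_n(p^\le)\to H_n(p)\ \text{ is surjective}\quad\text{and}\quad
H_n(q)\to H_n(q^\ge)\ \text{ is injective}.
\]
To keep the two definitions apart, we refer to connection matrices in the sense of Franzosa as \emph{braid connection matrices}.

\begin{thm}[Uniqueness of the matrix]\label{thm:matrix}
The following are equivalent.
\begin{itemize}
\item[(i)] Every resonance is inert.
\item[(ii)] All Conley complexes of $C$ have the same connection matrix.
\item[(iii)] There is exactly one braid connection matrix.
\end{itemize}
The equivalence of \textup{(i)} and \textup{(iii)} also holds for Morse decompositions of flows whose Conley indices are finitely generated and free.
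\end{thm}

Following~\cite{MW}, the connection matrix is \emph{uniquely determined} if any two Conley complexes are equivalent.

\begin{thm}[Uniqueness of the Conley complex]\label{thm:unique}
The following are equivalent.
\begin{itemize}
\item[(i)] The connection matrix is uniquely determined.
\item[(ii)] The map $D_1$ is surjective.
\item[(iii)] Every resonance is inert, and every filtered chain map $C\to C$ which induces zero on all Conley indices is filtered homotopic to zero.
\end{itemize}
\end{thm}

The gradient systems of \cite{MW,R1,SV} have no resonances, so their uniqueness theorems are special cases. For Forman vector fields with periodic orbits, Proposition~\ref{prop:MS} makes the criterion explicit.

\begin{ex}[A wheel, continued]\label{ex:wheel2}
If the triangles are removed, there is only one matrix, but $\nu=m-1$. Hence the two notions of uniqueness differ. If in addition all spokes but one are removed, the connection matrix is uniquely determined, although there is a resonance.
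\end{ex}

\begin{thm}[Saddle-saddle connections]\label{thm:saddle}
Consider the finest Morse decomposition of a multivector field. If its connection matrix is not uniquely determined, then there is a connection between two distinct Morse sets whose Conley indices are non-zero in a common degree. The converse holds if each non-zero Conley index is concentrated in one degree, and this degree does not increase along connections.
\end{thm}

\subsection{Braid connection matrices up to conjugacy}

By Theorem~\ref{thm:matrix}, braids and Conley complexes agree on whether there is only one matrix. When there are several, the braid can admit more.

\begin{thm}[Non-conjugate connection matrices]\label{thm:counter}
Over every field there is a Forman vector field on a cell decomposition of the three-torus, and a Morse decomposition with sixteen Morse sets, which has two braid connection matrices that are not conjugate by any filtered isomorphism.
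\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtered complexes and braids}

Let $C=\bigoplus_{p\in P}C_p$ and $C'=\bigoplus_{p\in P}C'_p$ be sums of finitely generated free $\ZZ$-graded modules. A homomorphism $f\colon C\to C'$ has blocks $f_{pq}\colon C_q\to C'_p$. It is \emph{filtered}, \emph{strictly filtered}, or \emph{graded} if $f_{pq}\ne0$ implies $p\le q$, $p<q$, or $p=q$, respectively. A \emph{$P$-filtered chain complex} is such a module with a filtered boundary operator $d$. We write $f\simeq g$ if $f$ and $g$ are joined by a filtered chain homotopy.

For a convex set $I$, let $C_I:=\bigoplus_{p\in I}C_p$, and let $f_I$ be the submatrix of $f$ with rows and columns in $I$. Filtered maps satisfy $(fg)_I=f_Ig_I$. In particular $(C_I,d_I)$ is a chain complex, with homology $H(I)$. If $I$ is a down set of a convex set $J$, there is a long exact sequence
\[
\cdots\to H_n(I)\to H_n(J)\to H_n(J\setminus I)\xrightarrow{\;\partial\;}H_{n-1}(I)\to\cdots .
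\]
The modules $H(I)$ and the maps in these sequences form the \emph{homology braid} of $C$. Filtered chain maps induce morphisms of braids.

A \emph{braid connection matrix} is a strictly filtered boundary operator on $G$ whose braid is isomorphic to that of $C$, by an isomorphism which is the identity on every $H(p)$. Without this normalization, a change of basis in a Conley index would count as non-uniqueness.

\subsection{Conley complexes}

A \emph{Conley complex} of $C$ is a $P$-filtered complex $A$ with strictly filtered boundary operator, together with filtered chain maps $\varphi\colon C\to A$ and $\psi\colon A\to C$ such that $\varphi\psi\simeq1$ and $\psi\varphi\simeq1$. The \emph{transfer map} to a second Conley complex $(A',\varphi',\psi')$ is $\varphi'\psi$. The two are \emph{equivalent} if this map is filtered homotopic to a graded chain map \cite[Section~5.5]{MW}. This is an equivalence relation.

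Over a field, Conley complexes always exist~\cite{RS}. Over $R$, freeness of $H(p)$ makes $C_p$ the direct sum of $H(p)$ and a contractible complex. The homological perturbation lemma then produces a Conley complex exactly as in~\cite{TYP}.

The block $\psi_{pp}$ induces an isomorphism $A_p\to H(p)$, which we always use to identify $A$ with $G$. A Conley complex is then a triple $(\Delta,\varphi,\psi)$, and $\Delta$ is its \emph{connection matrix}. Since each $\psi_I$ is a homotopy equivalence, $\Delta$ is a braid connection matrix. With this identification, all transfer maps lie in $1+N_0$. Homotopic maps between Conley complexes have the same diagonal blocks. Hence $(\Delta,\varphi,\psi)$ and $(\Delta',\varphi',\psi')$ are equivalent if and only if
\begin{equation}\label{eq:equiv}
\varphi'\psi-1=\Delta'\Gamma+\Gamma\Delta\quad\text{for some }\Gamma\in F_1 .
\end{equation}

\begin{rem}
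In~\cite{MW}, Conley complexes are indexed by a subposet $P_\star$ outside of which $H(p)=0$. After extension by zero, the only difference from our definitions concerns the homotopy $\Gamma$ from $\psi\varphi$ to $1$. There, $\Gamma_{rs}\neq0$ need only imply $r\le r'$ and $\gamma(r')\le s$ for some $r'$, where $\gamma$ is an order preserving partial map extending the identity of $P_\star$.

This gives nothing new. If also $p\le r$ and $s\le q$ with $p,q\in P_\star$, then $p=\gamma(p)\le\gamma(r')\le q$. So if $\varphi_0,\psi_0$ belong to a Conley complex in our sense, then $\varphi_0\Gamma\psi_0$ is filtered, and $\psi\varphi\simeq\psi_0(\varphi_0\psi\varphi\psi_0)\varphi_0\simeq\psi_0\varphi_0\simeq1$.
\end{rem}

\subsection{Multivector fields}

We recall what is needed from \cite[Section~7]{MW}. A \emph{multivector field} is a partition of a Lefschetz complex into sets which are convex in the face order. A solution may move from a cell to any of its faces, or to any cell of the same multivector. The digraph of the field has an arrow from $V$ to $V'$ whenever $V'\cap\cl V\ne\emptyset$. A \emph{Forman vector field} consists of singletons, called critical cells, and of pairs formed by a cell and a facet with invertible incidence coefficient.

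Given a Morse decomposition, let $P$ consist of the Morse sets and the remaining multivectors. Its order is generated by $p\le q$ whenever $p\cap\cl q\ne\emptyset$. The chain complex of the Lefschetz complex is then $P$-filtered. The module $H(p)$ is the Conley index if $p$ is a Morse set, and zero otherwise. For the finest Morse decomposition, the elements of $P$ correspond to the strongly connected components of the digraph. A \emph{connection} from $q$ to $p$ is an essential solution which lies in $q$ for all sufficiently negative times, and in $p$ for all sufficiently positive times.

\section{Classification of Conley complexes}\label{sec:class}

Fix a Conley complex $(\Delta,\varphi,\psi)$. The algebra $N_0$ is nilpotent, so $U:=1+N_0$ is a group. Each $T\in U$ gives a Conley complex
\[
\cK_T:=(\Delta_T,\;T^{-1}\varphi,\;\psi T),\qquad \Delta_T:=T^{-1}\Delta T .
\]
The submodules $B:=\im D_1$ and $Z:=\ker D_0$ of $N_0$ are closed under multiplication. For $Z$ this is clear. For $B$ it follows from $B\subset Z$, because $(D_1\Gamma)E=D_1(\Gamma E)$ for $E\in Z$. Hence $1+B$ and $1+Z$ are subgroups of $U$.

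\begin{prop}\label{prop:cosets}
The following hold.
\begin{itemize}
\item[(i)] Every Conley complex is equivalent to some $\cK_T$ with the same connection matrix.
\item[(ii)] $\cK_T$ and $\cK_S$ are equivalent if and only if $ST^{-1}\in1+B$.
\item[(iii)] $\Delta_T=\Delta_S$ if and only if $ST^{-1}\in1+Z$.
\end{itemize}
\end{prop}

\begin{proof}
Given $(\Delta',\varphi',\psi')$, let $T:=\varphi\psi'\in U$. This is a chain map, so $\Delta'=\Delta_T$. The transfer map to $\cK_T$ is $T^{-1}\varphi\psi'=1$, which proves (i).

The transfer map from $\cK_T$ to $\cK_S$ is $S^{-1}\varphi\psi T\simeq S^{-1}T$. By~\eqref{eq:equiv}, the two are equivalent if and only if $S^{-1}T-1=\Delta_S\Gamma+\Gamma\Delta_T$ for some $\Gamma\in F_1$. Multiplying by $S$ on the left and by $T^{-1}$ on the right turns this into
\[
1-ST^{-1}=D_1(S\Gamma T^{-1}).
\]
Since $\Gamma\mapsto S\Gamma T^{-1}$ is a bijection of $F_1$, we obtain (ii). Finally, $\Delta_T=\Delta_S$ says that $ST^{-1}$ commutes with $\Delta$, which is (iii).
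\end{proof}

It remains to list the cosets. For this we use a standard filtration argument for unipotent groups. Choose a strictly increasing map $h\colon P\to\ZZ$ and give the block in position $(p,q)$ the \emph{weight} $h(q)-h(p)$. Let $N^j\subset N_0$ be spanned by the blocks of weight at least $j$. Then $N^1=N_0$, $N^iN^j\subset N^{i+j}$, and $N^j=0$ for large $j$.

\begin{lem}\label{lem:section}
Let $A\subset N_0$ be a submodule which is closed under multiplication. For $j\geq 1$ let $W_j\subset N^j$ be a set of representatives modulo $(A\cap N^j)+N^{j+1}$, and let $W$ be the set of all sums $\sum_j w_j$ with $w_j\in W_j$. Then $W$ meets every coset $x+A$ in $N_0$ exactly once, and $1+W$ meets every coset $(1+A)T$ in $U$ exactly once.
\end{lem}

\begin{proof}
Suppose a coset in $U$ contains $1+w_1+\dots+w_{j-1}+y$ with $y\in N^j$, as it does for $j=1$. Write $y\equiv a+w_j$ modulo $N^{j+1}$, where $a\in A\cap N^j$. Left multiplication by $(1+a)^{-1}$ subtracts $a$ modulo $N^{j+1}$. This gives the same form with $j+1$ in place of $j$, and by induction the coset meets $1+W$.

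Now suppose that $1+w'=(1+a)(1+w)$ with $a\in A$ and distinct $w,w'\in W$. Let $j$ be the first index with $w_j\ne w_j'$. Then $a=(w'-w)(1+w)^{-1}$ lies in $A\cap N^j$, and $w'_j-w_j\equiv a$ modulo $N^{j+1}$. This contradicts the choice of $W_j$. The additive statement is proved in the same way, by subtracting $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Apply Proposition~\ref{prop:cosets}, and Lemma~\ref{lem:section} with $A=B$ and with $A=Z$. Since $N_0/Z\cong\im D_0$, this gives (i) and (ii).

Over a field, choose bases of the modules $H_n(p)$, and order the matrix units of $N_0$ by increasing weight. Bring a basis of $A$ to echelon form. The non-pivot units of weight $j$ span a complement $W_j$ of $(A\cap N^j)+N^{j+1}$ in $N^j$. So the span of all non-pivot units is a set $W$ as in the lemma, which proves (iii). These computations, as well as solving~\eqref{eq:equiv}, are Gaussian eliminations with at most $(\dim G)^2$ equations and unknowns.
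\end{proof}

\section{Uniqueness of connection matrices}\label{sec:unique}

By the \emph{column} $(p,n)$ of a matrix $\Delta$ we mean its restriction to $H_n(p)$. By the \emph{row} $(q,n)$ we mean its composition with the projection onto $H_n(q)$.

\begin{lem}\label{lem:inert}
For any braid connection matrix $\Delta$ the following are equivalent.
\begin{itemize}
\item[(i)] Every resonance is inert.
\item[(ii)] For every resonance $(p,q,n)$, the column $(p,n)$ and the row $(q,n)$ of $\Delta$ vanish.
\item[(iii)] $\Delta$ commutes with every element of $N_0$.
\end{itemize}
\end{lem}

\begin{proof}
Inertness is a property of the braid, so it can be checked in $(G,\Delta)$. Assume (ii). Then all elements of $H_n(p)$ are cycles, and no boundary has a non-zero component in $H_n(q)$. This gives (i).

Assume (i), and let $(p,q,n)$ be a resonance. Every $r<p$ with $H_n(r)\neq0$ gives a resonance $(r,q,n)$. By induction on $p$ we may therefore assume that all columns $(r,n)$ with $r<p$ vanish. For $x\in H_n(p)$, surjectivity provides $y\in\bigoplus_{r<p}H_n(r)$ with $\Delta(x+y)=0$. Hence $\Delta x=0$.

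Similarly, by downward induction on $q$ we may assume that all rows $(r,n)$ with $r>q$ vanish. The projection of $G$ onto $G_{q^\ge}$ is a chain map. For $y\in G$ of degree $n+1$, it sends $\Delta y$ to a boundary which lies in $H_n(q)$. By injectivity this boundary is zero. This proves (ii).

Finally, $N_0$ is spanned by the maps $E\colon H_n(q)\to H_n(p)$ belonging to resonances. The map $\Delta E$ is supported in degree $n$, and $E\Delta$ in degree $n+1$. So they agree only if both vanish. Since $H_n(p)$ and $H_n(q)$ are free and non-zero, the images of these maps $E$ span $H_n(p)$, and their kernels in $H_n(q)$ have zero intersection. Thus (ii) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Clearly (iii) implies (ii). If (ii) holds, then $D_0=0$ by Theorem~\ref{thm:class}, and Lemma~\ref{lem:inert} gives (i).

Assume (i), and let $\Delta$ be any braid connection matrix. We recover from the braid the block $\Delta_{pq}\colon H_{n+1}(q)\to H_n(p)$, where $p<q$ and both modules are non-zero. Let $I:=\{r\mid p\le r<q\}$, and consider the braid maps
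\[
\partial\colon H_{n+1}(q)\to H_n(I),\qquad \iota\colon H_n(p)\to H_n(I).
\]
If $r\in I$ and $H_{n+1}(r)\ne0$, then $(r,q,n+1)$ is a resonance, so the column $(r,n+1)$ vanishes. Hence $G_I$ has no non-zero boundaries in degree $n$, and $\iota$ is injective. If $r\in I\setminus\{p\}$ and $H_n(r)\neq0$, then $(p,r,n)$ is a resonance, so the row $(r,n)$ vanishes. Hence $\partial=\iota\Delta_{pq}$, that is,
\[
\Delta_{pq}=\iota^{-1}\partial .
\]
The right-hand side is unchanged by braid isomorphisms which are the identity on $H(p)$ and $H(q)$. This proves (iii).

A Morse decomposition of a flow with free Conley indices has at least one braid connection matrix $\Delta$, by Franzosa's existence theorem~\cite{Fr}. The last assertion follows by taking $C=(G,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The equivalence of (i) and (ii) follows from Theorem~\ref{thm:class}. Since $B\subset Z\subset N_0$, condition (ii) says that $Z=N_0$ and $B=Z$. By Lemma~\ref{lem:inert}, the first equality means that all resonances are inert. The second means that every filtered chain map of $(G,\Delta)$ with zero diagonal is filtered homotopic to zero. This is the second condition in (iii), because $f\mapsto\varphi f\psi$ is a bijection on filtered homotopy classes which preserves the maps induced on the Conley indices.
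\end{proof}

\section{Connection matrices of multivector fields}\label{sec:dyn}

Throughout this section we consider the finest Morse decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Any two cells of an element of $P$ are joined by a path. Hence two distinct Morse sets satisfy $p<q$ if and only if there is a path from $q$ to $p$. Morse sets are invariant, so such a path extends to a connection. A connection as in the theorem therefore exists if and only if there is a resonance, that is, if and only if $N_0\neq0$. If $N_0=0$, then $D_1$ is surjective. Under the additional hypothesis we have $F_1=0$, so $D_1$ is surjective only if $N_0=0$. Theorem~\ref{thm:unique} now gives both claims.
\end{proof}

Consider next a Forman vector field. Let $V^-$ and $V^+$ be the lowest and the highest cell of a vector $V$, and put $\ell(V):=\dim V^-+\dim V^+$. If there is an arrow from $V$ to $V'\ne V$, then $V'$ contains a proper face of $V^+$. Therefore
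\[
\ell(V')\le2\dim V^+-1\le\ell(V),
\]
and $\ell(V')=\ell(V)$ only if both vectors are pairs. So $\ell$ is constant on each Morse set, and $p<q$ implies $\ell(p)\le\ell(q)$, with equality only for odd values. Moreover, $H_n(p)\ne0$ implies $|\ell(p)-2n|\le1$. If all Morse sets are critical cells, there are thus no resonances, and we recover the main theorem of~\cite{MW}.

A \emph{periodic orbit} is a Morse set whose vectors, apart from loops, induce a simple cycle in the digraph. If $\ell(p)=2n+1$ for such a set, then the boundary matrix of $C_p$ is square and cyclically bidiagonal. Over a field it follows that $\dim H_n(p)=\dim H_{n+1}(p)\le1$.

\begin{prop}\label{prop:MS}
Let $R$ be a field, and consider a Forman vector field whose Morse sets are critical cells and periodic orbits. Choose generators of the non-zero modules $H_n(p)$. Let $\delta_n(p,q)$ be the entry of a connection matrix from $H_n(q)$ to $H_{n-1}(p)$, or zero if one of these modules vanishes. The connection matrix is uniquely determined if and only if every resonance is inert and the linear forms
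\[
\delta_{n+1}(p,q)\,\tau_q+\delta_n(p,q)\,\tau_p
\]
in the variables $\tau_r$, one form for each resonance $(p,q,n)$, are linearly independent. In particular, uniqueness fails if there are more resonances than periodic orbits.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:unique} we may assume that all resonances are inert. The space $F_1$ is spanned by non-zero maps $\Gamma\colon H_n(q)\to H_{n+1}(r)$ with $r\le q$. For such a map $\ell(q)\le2n+1\le\ell(r)$, so $r$ and $q$ are periodic orbits with $\ell=2n+1$. If $r<q$, then $(r,q,n)$ and $(r,q,n+1)$ are resonances, and Lemma~\ref{lem:inert} gives $\Delta\Gamma=0=\Gamma\Delta$.

Hence $\im D_1$ is the image of the graded maps $\Gamma$. Such a map is given by one scalar $\tau_r$ for each periodic orbit with non-zero Conley index. The coordinate of $D_1\Gamma$ at the resonance $(p,q,n)$ is the displayed form. So $D_1$ is surjective if and only if these forms are independent.
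\end{proof}

We close this section by verifying Examples~\ref{ex:wheel} and~\ref{ex:wheel2}.

\begin{ex}[A wheel, continued]
Replace the vectors on the rim by a gradient field. The resulting Morse complex is a Conley complex of the original decomposition precisely when the rim has one critical vertex and one critical edge $r_j$. Necessity follows by counting dimensions, and sufficiency from \cite[Section~6.3]{MW}. The matrix is obtained by collapsing the other rim edges. It is therefore \eqref{eq:wheel} with $t_j=1$ and all other $t_i=0$.

The only resonances are those between the rim and the spokes in degree one. So an element $T\in U$ sends $s_i$ to $s_i+\tau_iz$ and fixes the other generators. Conjugation replaces $t_i$ by $t_i-\tau_i+\tau_{i+1}$, which yields exactly the matrices~\eqref{eq:wheel}. The space $F_1$ is spanned by the map $w\mapsto z$, and $D_1$ sends it to $\tau=(1,\dots,1)$. Hence $\nu=\mu=m-1$. Removing the triangles leaves $D_1$ unchanged and makes $D_0=0$. With a single spoke, $N_0$ has dimension one and $D_1$ is surjective.
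\end{ex}

For certain classes of Morse--Smale flows, Reineck~\cite{R1,R2} realized every connection matrix by breaking up periodic orbits. The wheel shows that this is impossible in general on a fixed complex.

\section{Non-conjugate connection matrices}\label{sec:counter}

In this section the coefficients lie in a field $\FF$. We use maps which vanish on the entire homology braid, but whose composition is not homotopic to zero. Such maps are known as ghosts~\cite{Ch}. Meyer and Nest~\cite{MN} used related ideas to show that filtrated K-theory is an incomplete invariant.

\subsection{Products of ghost maps}

Let $(X,d)$ be a $P$-filtered chain complex with $d$ strictly filtered. Let $a$ and $b$ be strictly filtered endomorphisms of degree $-1$ which anticommute with $d$. Then $c:=ba$ commutes with $d$. Let $X'$ be a copy of $X$ with all degrees raised by one. On $X\oplus X'$ we obtain two strictly filtered boundary operators
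\[
\Delta_0(x,y):=(dx,\,-dy),\qquad \Delta_c(x,y):=(dx,\,cx-dy).
\]
Denote the resulting complexes by $Y_0$ and $Y_c$.

\begin{prop}\label{prop:ghost}
The following hold.
\begin{itemize}
\item[(i)] Assume that $a_I$ and $b_I$ map cycles of $X_I$ to boundaries, for every convex $I$. Then the braids of $Y_0$ and $Y_c$ are isomorphic, by an isomorphism which is the identity on all Conley indices.
\item[(ii)] Assume that $c\ne df+fd$ for every filtered linear map $f$. Then no filtered isomorphism conjugates $\Delta_0$ to $\Delta_c$, even if it is not required to preserve degrees.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $M:=X\oplus X\oplus X'$, with the boundary operator
\[
d_M(x,u,y):=(dx,\;ax+du,\;-dy).
\]
Define filtered maps $g_0\colon M\to Y_0$ and $g\colon M\to Y_c$ by
\[
g_0(x,u,y):=(x,y),\qquad g(x,u,y):=(x,\,bu+y).
\]
Both are chain maps, the second because $-dbu=bdu$. Fix a convex set $I$ and restrict all maps to it. We claim that the maps $g_{0*}$ and $g_*$ induced in homology are surjective and have the same kernel.

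If $(x,y)$ is a cycle of $Y_0$ or $Y_c$, then $dx=0$, so we can choose $u$ with $ax+du=0$. In the first case, $(x,u,y)$ is a cycle which $g_0$ maps to $(x,y)$. In the second case $d(y-bu)=b(ax+du)=0$, so $(x,u,y-bu)$ is a cycle which $g$ maps to $(x,y)$. This proves surjectivity.

If $g_0$ or $g$ maps a cycle to the boundary of $(x',y')$, subtract $d_M(x',0,y')$ from that cycle. This shows that the classes in $\ker g_{0*}$ are represented by the cycles $(0,u,0)$, and those in $\ker g_*$ by the cycles $(0,u,-bu)$, where $du=0$. Since $bu$ is then a boundary in $X_I$, these two cycles are homologous. This proves the claim.

It follows that there is a unique isomorphism $\theta_I$ with $\theta_Ig_{0*}=g_*$. Every map $\chi$ of the braid commutes with $g_{0*}$ and $g_*$. Hence
\[
\chi\theta g_{0*}=g_*\chi=\theta g_{0*}\chi=\theta\chi g_{0*},
\]
and surjectivity gives $\chi\theta=\theta\chi$. If $I$ is a singleton, then $b_I=0$, so $g=g_0$ and $\theta_I=1$.

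(ii) We use a dimension count in the spirit of Miyata~\cite{Mi}. Let $S(Y)$ be the space of all filtered linear maps $X\to Y$ which commute with the boundary operators, without any condition on degrees. A pair $(f_1,f_2)$ of filtered maps lies in $S(Y_c)$ if and only if
\[
df_1=f_1d\qquad\text{and}\qquad cf_1=df_2+f_2d .
\]
The same holds for $S(Y_0)$ with $c$ replaced by zero. The projection onto $f_1$ has the same kernel in both cases. For $Y_0$ its image consists of all filtered maps commuting with $d$, while for $Y_c$ it misses the identity. Hence $\dim S(Y_c)<\dim S(Y_0)$, which rules out a conjugacy.
\end{proof}

The proof of (i) applies equally to the maps induced by inclusions of pairs of down sets. So $\theta$ is also an isomorphism of Cartan--Eilenberg systems in the sense of~\cite{SV}.

\subsection{Ghost maps on a torus}

We obtain $a$ and $b$ by differentiating a family of boundary operators at a generic parameter, a device familiar from generic vanishing theory~\cite{GL}.

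Let $Q:=\{v_0,v_1,e_0,e_1\}$, with $v_i<e_j$ for all $i,j$, and let $P:=Q\times Q$. Consider the chain complex over $\FF[s]$ with basis $Q$, where $v_i$ has degree zero, $e_j$ has degree one, and
\[
de_0=v_1-v_0,\qquad de_1=sv_0-v_1 .
\]
Take its tensor product with a second copy in the variable $t$. The boundary operator of the product is a strictly filtered $16\times16$ matrix $d(s,t)$ indexed by $P$. Put $a:=\partial d/\partial s$ and $b:=\partial d/\partial t$. Explicitly,
\[
a(e_1\otimes y)=v_0\otimes y,\qquad b(x\otimes e_1)=(-1)^{\dim x}\,x\otimes v_0,
\]
and both maps vanish on the other basis elements. Differentiating $d^2=0$ shows that they anticommute with $d$. The product $c=ba$ has exactly one non-zero entry, which sends $e_1\otimes e_1$ to $v_0\otimes v_0$.

For each convex $I\subset P$ choose a non-zero minor of $d(s,t)_I$ of maximal size, the empty minor being $1$. Let $\pi(s,t)$ be the product of these minors. Choose an integer $L\geq 2$ which exceeds the degree of $\pi$ and is invertible in $\FF$. The algebraic closure of $\FF$ contains $L$ distinct $L$-th roots of unity. So there is a pair $(\xi,\eta)$ of such roots with $\pi(\xi,\eta)\neq0$. Let $K:=\FF(\xi,\eta)$, and let $X_K$ be the complex over $K$ with boundary operator $d(\xi,\eta)$.

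\begin{lem}\label{lem:torus}
On $X_K$ the following hold.
\begin{itemize}
\item[(i)] For every convex $I$, the maps $a_I$ and $b_I$ send cycles to boundaries.
\item[(ii)] There is no filtered $K$-linear map $f$ with $c=df+fd$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $d(\xi,\eta)_Iz=0$. Keep fixed the coordinates of $z$ outside the columns of the chosen minor. Solve for the other coordinates by Cramer's rule, using the rows of $d(s,t)_I$ which belong to this minor. We obtain a vector $z(s,t)$ of rational functions which is regular at $(\xi,\eta)$ and has the value $z$ there. The minor has maximal size, so $d(s,t)_Iz(s,t)=0$ identically. Differentiating at $(\xi,\eta)$ gives
\[
a_Iz=-d_I\,\frac{\partial z}{\partial s},\qquad b_Iz=-d_I\,\frac{\partial z}{\partial t}.
\]

(ii) Suppose that $f$ exists. Whenever $y$ covers $x$ in $P$, the entry $d_{xy}$ is non-zero, and we write $f_{xy}=u(x,y)\,d_{xy}$. For $i,j,k,l\in\{0,1\}$, the elements strictly between $p=(v_i,v_j)$ and $q=(e_k,e_l)$ are $r=(e_k,v_j)$ and $r'=(v_i,e_l)$. From $d^2=0$ we get $d_{pr}d_{rq}=-d_{pr'}d_{r'q}$. Therefore
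\[
\frac{c_{pq}}{d_{pr}d_{rq}}=u(p,r)+u(r,q)-u(p,r')-u(r',q).
\]
Multiply by $(-1)^{i+j+k+l}$ and sum over all sixteen choices of indices. The four terms on the right are independent of $l$, $i$, $k$, and $j$, respectively, so the right-hand sides sum to zero. On the left exactly one summand is non-zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Lambda:=\FF[s,t]/(s^L-1,t^L-1)$, and let $X$ be the complex with basis $P$ over $\Lambda$ and boundary operator $d(s,t)$. Over $\FF$, this is the cellular chain complex of the torus $\Sigma$ given by the product of two $2L$-gons. The summand $X_p$ is spanned by the $L^2$ translates of one cell under the group $\ZZ_L^2$.

The ring $\Lambda$ is the group algebra of $\ZZ_L^2$, which is semisimple. Evaluation at $(\xi,\eta)$ therefore splits off $K$ as a direct factor of $\Lambda$, and $X_K$ as a filtered direct summand of $X$. Extend $a$ and $b$ from $X_K$ by zero on the complementary summand. By Lemma~\ref{lem:torus}(i), they satisfy the hypothesis of Proposition~\ref{prop:ghost}(i). Suppose that $c=df+fd$ for a filtered $\FF$-linear map $f$. Since $c$ and $d$ are $\Lambda$-linear, averaging over $\ZZ_L^2$ makes $f$ also $\Lambda$-linear. Its restriction to $X_K$ then contradicts Lemma~\ref{lem:torus}(ii). So the hypothesis of Proposition~\ref{prop:ghost}(ii) holds as well.

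Let $O$ be a polygon, with each vertex paired to the following edge. On the three-torus $O\times\Sigma$, consider the Forman vector field whose vectors are the products of these pairs with the cells of $\Sigma$. For each cell $\sigma$ of $\Sigma$, the set $O\times\{\sigma\}$ is a periodic orbit. A solution can only leave it by passing to a face of $\sigma$. Hence the unions of these orbits over the cells spanning $X_p$ form a Morse decomposition with poset $P$.

Its filtered chain complex is $C(O)\otimes X$. The complex $C(O)$ is homotopy equivalent to its homology, which is $\FF$ in degrees zero and one. Tensoring this equivalence with $X$ shows that $Y_0$ is a Conley complex. By Proposition~\ref{prop:ghost}, both $\Delta_0$ and $\Delta_c$ are braid connection matrices, and they are not conjugate.
\end{proof}

\section{Future work and open problems}\label{sec:open}

For Conley complexes, the results above settle both the uniqueness and the classification problem. For braid connection matrices they settle only uniqueness. The following questions remain.
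\begin{itemize}
\item Theorem~\ref{thm:counter} shows that the braid connection matrices can form more than one conjugacy class. We do not have a parametrization of all of them.
\item For which posets does the braid determine the conjugacy class? It does for series-parallel orders~\cite{FM}, but not for the poset $Q\times Q$, whose longest chains have three elements.
\item In the wheel, most connection matrices do not come from a gradient field on the same complex. Which connection matrices can be realized if the complex may first be subdivided or thickened?
\end{itemize}

\end{document}
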